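\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fol}{\mathcal F}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\title[F\o lner averages and the acting group]{Continuity of F\o lner averages and the structure of the acting group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For actions of abelian groups, orbit closures are uniquely ergodic as soon as the averages along one F\o lner sequence have a limit which depends continuously on the point. Fuhrmann, Gr\"oger and Hauser showed that this fails for the Lamplighter group.

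We prove that it holds for a countable amenable group exactly when the group is FC-hypercentral. More generally, it holds for an amenable Lie group or almost connected group exactly when all quotients are unimodular and none is a discrete ICC group. For each countable amenable group where it fails, we construct a transitive action whose ergodic measures form a given continuum and whose F\o lner averages can be prescribed freely. A polycyclic example shows that the connectedness of this set of measures cannot be dispensed with.
\end{abstract}

\maketitle

\section{Introduction}

Limits of time averages connect the orbits of a dynamical system with its invariant measures. Let a countable amenable group $G$ act on a compact metric space $X$, and let $\Fol=(F_n)$ be a left F\o lner sequence. One calls $x\in X$ \emph{generic} for $\mu_x$ along $\Fol$ if
\[
 \frac1{|F_n|}\sum_{g\in F_n}\delta_{gx}\longrightarrow\mu_x
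\]
in the weak*-topology. For $G=\Z$, systems all of whose points are generic were studied by Dowker and Lederer \cite{DL} and by Katznelson and Weiss \cite{KW}. If $\mu_x$ also depends continuously on $x$, much more can be said.

\begin{thm}[\cite{DW,CKLP,XZ}]\label{thm:abelian}
Let $G$ be countable and abelian. If every point is generic along $\Fol$ and $x\mapsto\mu_x$ is continuous, then every orbit closure carries only one invariant measure.
\end{thm}

Fuhrmann, Gr\"oger and Hauser found that this does not extend to all amenable groups.

\begin{thm}[{\cite[Theorem~1.3]{FGH}}]\label{thm:FGH}
The Lamplighter group has an effective transitive action whose ergodic measures are the Dirac measures at two fixed points, and for which each of the following is achieved by a left F\o lner sequence along which all points are generic.
\begin{itemize}
\item[(A1)] $x\mapsto\mu_x$ is discontinuous.
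\item[(A2)] $x\mapsto\mu_x$ is continuous, and $\mu_x$ is ergodic only at the fixed points.
\item[(A3)] $x\mapsto\mu_x$ is continuous, and $\mu_x$ is ergodic at some, but not all, of the other points.
\item[(A4)] $x\mapsto\mu_x$ is continuous, and all $\mu_x$ are ergodic.
\end{itemize}
\end{thm}

They also proved Theorem~\ref{thm:abelian} for \emph{right} F\o lner sequences in arbitrary amenable groups. This covers groups with finite conjugacy classes, whose left F\o lner sequences are right F\o lner (cf.\ \cite{Pa}), but not the discrete Heisenberg group. To our knowledge, the dividing line between Theorems~\ref{thm:abelian} and~\ref{thm:FGH} has not been located; see \cite{HL,BI} for recent accounts. The purpose of this article is to locate it.

We need some terminology. Call a $\sigma$-compact locally compact amenable group \emph{rigid} if Theorem~\ref{thm:abelian} holds for all its actions and all its left F\o lner sequences. A discrete group is \emph{ICC} if it is non-trivial and all its non-trivial conjugacy classes are infinite; it is \emph{FC-hypercentral} if it has no ICC quotient. A group is \emph{compact-by-Lie} if it becomes a Lie group, possibly of dimension zero, after factoring out a compact normal subgroup. Countable discrete groups are compact-by-Lie, and so are almost connected groups, by the Gleason--Yamabe theorem. The remaining notions are recalled in Section~\ref{sec:prelim}.

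\begin{thm}\label{thm:main}
For a $\sigma$-compact amenable compact-by-Lie group $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is rigid.
\item[(ii)] Every action of $G$ which is mean equicontinuous along one left F\o lner sequence is (Weyl) mean equicontinuous.
\item[(iii)] Every quotient of $G$ is unimodular, and no quotient is a discrete ICC group.
\item[(iv)] For every probability measure on $G$ equivalent to Haar measure, all bounded harmonic functions are constant.
\end{itemize}
The implications \textup{(iv)}$\Rightarrow$\textup{(i)}$\Rightarrow$\textup{(ii)} hold for all $\sigma$-compact locally compact amenable groups.
\end{thm}

Finitely generated groups are FC-hypercentral if and only if they are virtually nilpotent \cite{McL}. Hence we obtain

\begin{cor}
A countable amenable group is rigid if and only if it is FC-hypercentral. A finitely generated amenable group is rigid if and only if it is virtually nilpotent.
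\end{cor}

Condition (ii) is the subject of \cite[Question~7]{LYY}. It was known to hold for abelian groups \cite{FGL} and to fail for the Lamplighter group \cite{FGH}. For countable groups, the equivalence of (iii) and (iv) is due to Jaworski \cite{Ja} and to Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}. For connected Lie groups, the corresponding problem on harmonic functions was solved by Azencott \cite{Az} (see also \cite{Gu}) for spread-out measures, and by B\'enard and Frisch \cite{BF} for all adapted measures. We do not use these classifications, but we borrow ideas from their proofs, as indicated below.

Once a countable group fails to be rigid, it does so in a very strong way.

\begin{thm}\label{thm:universal}
Let $G$ be a countable amenable group with an ICC quotient $Q$, and let $K$ be a compact connected metric space with more than one point. There are an effective transitive action of $G$ on a compact metric space $X\supseteq K$ and a surjection $\Phi\colon X\setminus K\to Q$ with the following properties.
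\begin{itemize}
\item[(a)] The points of $K$ are fixed, and their Dirac measures are the only ergodic measures.
\item[(b)] For every family $(\nu_q)_{q\in Q}$ of invariant probability measures, there is a left F\o lner sequence along which each $x\in X\setminus K$ is generic for $\nu_{\Phi(x)}$.
\item[(c)] Each of \textup{(A1)--(A4)} occurs.
\end{itemize}
If $Q=G$, then $\Phi$ is bijective, so that every assignment of invariant measures to the non-fixed points is a limit of F\o lner averages.
\end{thm}

One would like to have just two ergodic measures here, as in Theorem~\ref{thm:FGH}. In general, this is impossible.

\begin{thm}\label{thm:connected}
There is a polycyclic ICC group with the following property. Whenever it acts transitively, all points are generic along some left F\o lner sequence and $x\mapsto\mu_x$ is continuous, the set of ergodic measures is connected.
\end{thm}

By \cite[Corollary~3.16]{FGH}, the invariant measures of a system with continuous F\o lner averages form a Bauer simplex. Theorems~\ref{thm:universal} and~\ref{thm:connected} thus identify the simplices which \emph{every} non-rigid countable amenable group realises in a transitive system of this kind: they are exactly the metrizable Bauer simplices with connected extreme boundary.

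Finally, the Lie hypothesis in Theorem~\ref{thm:main} cannot be dropped: Example~\ref{ex:tdlc} gives a totally disconnected group which satisfies (iii) but is not rigid. We do not know whether (i) implies (iv) for all locally compact amenable groups.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Standing assumptions}
Unless stated otherwise, $G$ is a $\sigma$-compact locally compact amenable group with left Haar measure $\theta$. Quotients are taken by closed normal subgroups. Representations are continuous, real and finite-dimensional. A \emph{system} $(X,G)$ is a jointly continuous action on a compact metric space $(X,d)$; it is \emph{transitive} if it has a dense orbit.

\subsection{F\o lner averages}
A (left) \emph{F\o lner sequence} $\Fol=(F_n)$ consists of compact sets of positive measure with $\theta(LF_n\triangle F_n)/\theta(F_n)\to0$ for every non-empty compact $L\subseteq G$. If $(A_n)$ is F\o lner and each $F_n$ is a finite disjoint union of right translates of $A_n$, then $(F_n)$ is F\o lner.

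Write $\lambda_n$ for the normalised restriction of $\theta$ to $F_n$. For a finite measure $\lambda$ on $G$ and $\varphi\in C(X)$, put $P_\lambda\varphi(x)=\int\varphi(tx)\,d\lambda(t)$, and let $S_n=P_{\lambda_n}$. With $W$ the Wasserstein distance, consider the pseudometrics
\[
 \mc W_\Fol(x,y)=\limsup_{n\to\infty}W(S_n^*\delta_x,S_n^*\delta_y),\qquad
 D_\Fol(x,y)=\limsup_{n\to\infty}\int d(tx,ty)\,d\lambda_n(t).
\]
The system is \emph{$\Fol$-weakly mean equicontinuous} if $\mc W_\Fol$ is continuous, and \emph{$\Fol$-mean equicontinuous} if $D_\Fol$ is continuous. Replacing these pseudometrics by their suprema over all $\Fol$ defines \emph{weak mean equicontinuity} and \emph{mean equicontinuity}. Note that $\mc W_\Fol\le D_\Fol$. We use the following results.

\begin{thm}[{\cite[Section~3]{FGH}}]\label{thm:facts}
If all points are generic along $\Fol$ and $x\mapsto\mu_x$ is continuous, then $(X,G)$ is $\Fol$-weakly mean equicontinuous. The converse holds after passing to a subsequence of $\Fol$. In this situation:
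\begin{itemize}
\item[(a)] each $\mu_x$ is invariant, and $S\varphi(x)=\mu_x(\varphi)$ defines a projection $S$ on $C(X)$;
\item[(b)] all orbit closures are uniquely ergodic if and only if all functions in the range of $S$ are invariant, if and only if $(X,G)$ is weakly mean equicontinuous;
\item[(c)] the ergodic measures form a closed set, and each of them has a uniquely ergodic support.
\end{itemize}
\end{thm}

In particular, a transitive system with two fixed points is never mean equicontinuous.

\subsection{Means and harmonic functions}
A \emph{mean} $m$ is a positive normalised linear functional on the bounded Borel functions on $G$. We write $m_t[\psi(t)]$ for $m(\psi)$ and $m(T)$ for $m(\one_T)$. A bounded function $f$ on $G$ is called \emph{uniformly continuous} if $\sup_g|f(ug)-f(g)|\to0$ as $u\to e$. It is \emph{harmonic} for a probability measure $\nu$ if it is continuous and $f(g)=\int f(tg)\,d\nu(t)$ for all $g$.

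\subsection{Amenable Lie groups and linear groups}
If $N\le G$ is closed and normal, then the modular functions of $G$ and $G/N$ differ by the factor with which conjugation scales the Haar measure of $N$. This factor is $1$ if $N$ is compact. It is $|\det\rho|^{\pm1}$ if $N$ is a vector group on which $G$ acts through $\rho$. The next two lemmas are classical in substance.

\begin{lem}\label{lem:normal}
An amenable Lie group $G$ of positive dimension has a closed normal subgroup of positive dimension which is compact or is a vector group on which $G$ acts irreducibly.
\end{lem}
\begin{proof}
By amenability, the identity component is compact modulo its radical $R$. So we may assume that $R$ is non-trivial. The closure of the last non-trivial term of the derived series of $R$ is normal in $G$ and isomorphic to some $\R^a\times\mathbb T^b$. If $b>0$, take the torus. Otherwise take a minimal non-zero invariant subspace.
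\end{proof}

\begin{lem}\label{lem:conformal}
Let $\rho$ be an irreducible representation of $G$ on $V$. There are normed subspaces $V_1,\dots,V_l$ which span $V$ and are permuted transitively by $G$, such that $\rho(g)\colon V_i\to V_{gi}$ multiplies norms by a constant $r(g,i)$. Moreover:
\begin{itemize}
\item[(a)] $\prod_i r(g,i)=|\det\rho(g)|^{l/\dim V}$ for all $g\in G$.
\item[(b)] Suppose $|\det\rho|\not\equiv1$, and let $\rho'$ be irreducible with $|\det\rho'|\equiv1$. Then there is $\gamma\in G$ such that all eigenvalues of $\rho(\gamma)$ have modulus less than $1$ and all eigenvalues of $\rho'(\gamma)$ have modulus $1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V_1$ have minimal dimension among the non-zero subspaces with a finite orbit, and let $V_1,\dots,V_l$ be its orbit. The stabiliser $G_1$ of $V_1$ is amenable, so it fixes a probability measure on the projective space of $V_1$. By Furstenberg's lemma \cite[Corollary~3.2.2]{Zi}, the stabiliser of such a measure in $\mathrm{PGL}(V_1)$ is compact or has a finite orbit of non-zero proper subspaces. Minimality excludes the latter. Hence $G_1$ acts by similarities for some norm on $V_1$, which we transport to the other $V_i$.

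We have $r(gh,i)=r(g,hi)r(h,i)$, so $\chi(g)=\prod_ir(g,i)$ is a homomorphism. Let $G_0$ be a normal subgroup of finite index $k$ which preserves each $V_i$, with coset representatives $s_1,\dots,s_k$. For $g\in G_0$, the element $\gamma=\prod_js_j^{-1}gs_j$ scales each $V_i$ by $\prod_jr(g,s_ji)=\chi(g)^{k/l}$. This number is therefore the modulus of every eigenvalue of $\rho(\gamma)$. Since $\det\rho(\gamma)=\det\rho(g)^k$, we obtain (a) on $G_0$ and hence on $G$. For (b), choose $G_0$ suitable for both representations and $g\in G_0$ with $|\det\rho(g)|<1$.
\end{proof}

\section{Rigid groups}\label{sec:rigid}

In this section we prove (iii)$\Rightarrow$(iv)$\Rightarrow$(i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}. Only the first implication needs $G$ to be compact-by-Lie.

\begin{prop}\label{prop:liouville-rigid}
If $G$ satisfies \textup{(iv)}, then $G$ is rigid.
\end{prop}
\begin{proof}
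Consider a system with continuous F\o lner averages and let $f=Sf$. By Theorem~\ref{thm:facts}(b), we have to show that $f$ is invariant. Since the $\mu_x$ are invariant, $SP_\lambda=\lambda(G)S$ for every finite measure $\lambda$.

We define measures $\nu_k$ of mass $1-2^{-k}$ recursively, starting with any $\nu_1$ of mass $1/2$ which is equivalent to $\theta$. Given $\nu_k$, let $h_k\in C(X)$ be the unique solution of
\[
 (I-P_{\nu_k})h_k=2^{-k}f .
\]
Applying $S$ gives $Sh_k=f$. So $S_nh_k\to f$ pointwise and boundedly, and hence weakly in $C(X)$. By Mazur's theorem, some convex combination $\lambda$ of the $\lambda_n$ satisfies $\|P_\lambda h_k-f\|_\infty\le2^{-k}$. Put $\nu_{k+1}=\nu_k+2^{-k-1}\lambda$. Then
\[
 (I-P_{\nu_{k+1}})(h_{k+1}-h_k)=2^{-k-1}(P_\lambda h_k-f).
\]
As $\|(I-P_{\nu_{k+1}})^{-1}\|\le2^{k+1}$, this yields $\|h_{k+1}-h_k\|_\infty\le2^{-k}$.

Thus $h_k$ converges uniformly to some $h$, and $\nu_k$ converges in norm to a probability measure $\nu$ equivalent to $\theta$. We have $P_\nu h=h$ and $Sh=f$. For each $x$, the function $g\mapsto h(gx)$ is $\nu$-harmonic and hence constant. So $h$ is invariant, and $f=Sh=h$.
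\end{proof}

\begin{prop}\label{prop:mean}
If $G$ is rigid, then it satisfies \textup{(ii)}.
\end{prop}
\begin{proof}
If $(X,G)$ is $\Fol$-mean equicontinuous, then so is $(X^2,G)$, which is therefore $\Fol$-weakly mean equicontinuous. By rigidity, the orbit closure of each $(x,y)$ carries a unique invariant measure $\mu_{(x,y)}$. Hence $D_{\Fol'}(x,y)=\int d\;d\mu_{(x,y)}$ for every F\o lner sequence $\Fol'$, and $\sup_{\Fol'}D_{\Fol'}=D_\Fol$ is continuous.
\end{proof}

The next proof adapts the method of periods of harmonic functions \cite{Az,Gu} to invariant means.

\begin{prop}\label{prop:periods}
Let $G$ be compact-by-Lie and satisfy \textup{(iii)}. Let $m$ be a left invariant mean, and let $f$ be bounded and uniformly continuous with
\[
 f(g)=m_t[f(tg)]\qquad(g\in G).
\]
Then $f$ is constant.
\end{prop}
\begin{proof}
The set $N=\{a\in G: f(gah)=f(gh)\text{ for all }g,h\}$ is a closed normal subgroup, and all hypotheses pass to $G/N$. So we may assume that $N$ is trivial, and we must show that $G$ is trivial. Note that a conjugation invariant set lies in $N$ if its elements $a$ satisfy $f(ag)=f(g)$ for all $g$. We also record that left invariance of $m$ gives
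\begin{equation}\label{eq:local}
 m_t\big[\one_T(t)\big(f(ctg)-f(tg)\big)\big]=0\qquad\text{if $T$ is Borel and }cT=T.
\end{equation}

\emph{Step 1: $G$ has no non-trivial compact normal subgroup.}
Let $C$ be compact and normal. The function $f_C(g)=\int_Cf(cg)\,dc$ is a uniform limit of convex combinations of left translates of $f$. Hence $f(g)=m_t[f_C(tg)]$. By normality, $f_C(tag)=f_C(tg)$ for $a\in C$. So $C\subseteq N$. In particular, $G$ is a Lie group.

\emph{Step 2: $G$ is discrete.}
Otherwise, Lemma~\ref{lem:normal} provides a non-trivial closed normal vector subgroup $V$ on which the conjugation action $\rho$ is irreducible. Since $G$ and $G/V$ are unimodular, $|\det\rho|\equiv1$. With $V_i$ and $r$ as in Lemma~\ref{lem:conformal}, put
\[
 \delta_i=\sup\{|f(vg)-f(g)|: v\in V_i,\ g\in G\}.
\]
Fix $v\in V_i$ and $g\in G$, and let
\[
 \psi(t)=f(tvg)-f(tg)=f\big((\rho(t)v)\,tg\big)-f(tg).
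\]
Then $m(\psi)=f(vg)-f(g)$ and $|\psi(t)|\le\delta_{ti}$. The image of $m$ under $t\mapsto ti$ is invariant, hence uniform. Therefore $\delta_i\le\frac1l\sum_j\delta_j$ for every $i$, and all $\delta_i$ are equal to one number $\delta$.

On $T_i=\{t: r(t,i)\le1\}$, the map $t\mapsto\rho(t)v$ is bounded. Given $\eps>0$, we can thus partition $T_i$ into finitely many Borel sets $T$, each a union of cosets of $V$, and find $v_T\in V$ such that
\[
 \big|f\big((\rho(t)v)h\big)-f(v_Th)\big|\le\eps\qquad(t\in T,\ h\in G).
\]
By \eqref{eq:local}, $|m(\one_{T_i}\psi)|\le\eps$. Hence $m(\one_{T_i}\psi)=0$, and taking the supremum over $v$ and $g$ gives $\delta\le(1-m(T_i))\delta$. By Lemma~\ref{lem:conformal}(a), the sets $T_1,\dots,T_l$ cover $G$, so one of them has positive mean. Thus $\delta=0$. As the $V_i$ span $V$, we get $V\subseteq N$, a contradiction.

\emph{Step 3: $G$ is trivial.}
If not, then by (iii) some $a\ne e$ has a finite conjugacy class. For $c$ in this class, $T_c=\{t: tat^{-1}=c\}$ satisfies $cT_c=T_c$. By \eqref{eq:local},
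\[
 f(ag)-f(g)=\sum_c m_t\big[\one_{T_c}(t)\big(f(ctg)-f(tg)\big)\big]=0 .
\]
The same holds for the conjugates of $a$, so $a\in N$, a contradiction.
\end{proof}

\begin{cor}\label{cor:liouville}
If $G$ is compact-by-Lie and satisfies \textup{(iii)}, then it satisfies \textup{(iv)}.
\end{cor}
\begin{proof}
Let $\nu$ be a probability measure equivalent to $\theta$, and let $f$ be bounded and $\nu$-harmonic. Then $f$ is uniformly continuous, because $\|\nu*\delta_u-\nu\|\to0$ as $u\to e$. We use the classical square increment argument (cf.\ \cite[Section~3]{BF}). Fix $g$ and put $a_n=\int f(wg)^2\,d\nu^{*n}(w)$. Harmonicity gives
\[
 \iint\big(f(swg)-f(wg)\big)^2\,d\nu(s)\,d\nu^{*n}(w)=a_{n+1}-a_n ,
\]
which tends to $0$ since $(a_n)$ is increasing and bounded. So the uniformly bounded functions $s\mapsto\int|f(swg)-f(wg)|\,d\nu^{*n}(w)$ tend to $0$ in $\nu$-measure. Take any F\o lner sequence. As $\lambda_k\ll\nu$, we obtain
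\[
 \lim_{n\to\infty}\int f(tg)\,d(\lambda_k*\nu^{*n})(t)=f(g)\qquad\text{for every }k.
\]
For a free ultrafilter $\mc U$, the mean $m=\lim_{k\to\mc U}\lim_{n\to\mc U}\lambda_k*\nu^{*n}$ is left invariant and satisfies $m_t[f(tg)]=f(g)$ for all $g$. Now apply Proposition~\ref{prop:periods}.
\end{proof}

\section{Non-rigid groups}\label{sec:nonrigid}

We now show that each way of violating (iii) produces a transitive $\Fol$-mean equicontinuous system with more than one fixed point.

\subsection{ICC quotients}
We attach $K$ to an ICC group by means of a slowly oscillating function, that is, as a quotient of the Higson corona \cite{Roe}. The elements $t_n$ below are a variant of the switching elements of \cite{FHTV}. We rely on Neumann's lemma \cite{Ne}: no group is a finite union of cosets of subgroups of infinite index.

Let $Q$ be a countable ICC group and let $K$ be a compact connected metric space. Fix finite symmetric sets $e\in B_1\subseteq B_2\subseteq\cdots$ which exhaust $Q$.

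\begin{lem}\label{lem:slow}
There is a map $p\colon Q\to K$ such that
\begin{itemize}
\item[(a)] $d(p(sq),p(q))\to0$ as $q\to\infty$, for each $s\in Q$;
\item[(b)] for each map $\kappa\colon Q\to K$, there is a sequence $s_j\to\infty$ in $Q$ with $p(s_jq)\to\kappa(q)$ for all $q\in Q$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a sequence $(\kappa_n)$ which accumulates at every point of $K^Q$, and a point $o\in K$. Since $K$ is connected, there are $r_n\ge1$ and, for each $b\in B_n$, points
\[
 \kappa_n(b)=k_{n,b,0},\ k_{n,b,1},\ \dots,\ k_{n,b,r_n}=o
\]
with consecutive distances at most $1/n$.

We choose $t_n\in Q$ recursively so that the \emph{blocks} $B_n^{r_n}t_nb$, where $n\ge1$ and $b\in B_n$, are pairwise disjoint. Only finitely many choices of $t_n$ make a block of level $n$ meet one of lower level. The blocks of level $n$ belonging to $b\ne b'$ meet only if $t_nbb'^{-1}t_n^{-1}\in B_n^{2r_n}$. This excludes finitely many cosets of the centraliser of $bb'^{-1}$, which has infinite index. By Neumann's lemma, a suitable $t_n$ exists.

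For $u\in B_n^{r_n}$, let $|u|_n$ be the least $j\ge0$ with $u\in B_n^j$. Define $p(ut_nb)=k_{n,b,|u|_n}$ on the blocks and $p=o$ elsewhere. Then $p(t_nb)=\kappa_n(b)$ for $b\in B_n$, which gives (b).

For (a), let $s\in B_N$. For all but finitely many $q$, neither $q$ nor $sq$ lies in a block of level less than $N$. We claim that then $d(p(sq),p(q))\le1/N$. This is clear if $p(q)=p(sq)=o$. Otherwise, since $B_N$ is symmetric, we may assume $p(q)\ne o$. Then $q=ut_nb$ with $n\ge N$ and $|u|_n<r_n$. So $sq$ lies in the same block, and $|su|_n$ differs from $|u|_n$ by at most one. This proves the claim.
\end{proof}

Using the one-point compactification of $Q$, consider the compact metrizable space
\[
 Y=\{(q,p(q)): q\in Q\}\cup(\{\infty\}\times K)\subseteq(Q\cup\{\infty\})\times K ,
\]
which we identify with $Q\sqcup K$. The second coordinate extends $p$ to a continuous retraction $p\colon Y\to K$. By (a), each left translation of $Q$ extends to a homeomorphism of $Y$ which fixes $K$ pointwise. By (b), $Q$ is dense in $Y$.

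Now let $\pi\colon G\to Q$ be a quotient map onto the discrete group $Q$. Let $G$ act on $Y$ through $\pi$, and let $(A_n)$ be a F\o lner sequence in $G$. Each $\pi(A_n)$ is finite and fixes $K$. So by (b), for every $n$ and every $\kappa\in K^Q$, there is $t\in G$, outside any given compact set, with
\begin{equation}\label{eq:steer}
 d\big(atq,\kappa(q)\big)<1/n\qquad(a\in A_n,\ q\in B_n).
\end{equation}

\begin{prop}\label{prop:icc}
If $G$ has a discrete ICC quotient, then \textup{(ii)} fails.
\end{prop}
\begin{proof}
The quotient is countable, as $G$ is $\sigma$-compact. Take $K=[0,1]$ and $F_n=A_nt$, with $t$ as in \eqref{eq:steer} for $\kappa=p|_Q$. Then $F_ny$ shrinks to $p(y)$ for each $y\in Y$. Hence $D_\Fol(y,y')=d(p(y),p(y'))$ is continuous. But $Y$ is transitive and has more than one fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $X$ be the orbit closure of the point $(e,e)$ in the product system $(G\cup\{\infty\})\times Y$. This point has trivial stabiliser, so the action is effective. Let $\Phi\colon X\to Y$ be the projection. Then $\Phi^{-1}(K)=\{\infty\}\times K$, and we identify this set with $K$. Its complement is countable and consists of infinite orbits, which proves (a). If $Q=G$, then $\Phi$ is a homeomorphism.

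For (b), regard the $\nu_q$ as measures on $K$. Choose $\kappa_{n,1},\dots,\kappa_{n,N_n}\in K^Q$ such that $\frac1{N_n}\sum_i\delta_{\kappa_{n,i}}$ converges to the product measure $\bigotimes_q\nu_q$. For each $n$, choose $t_{n,1},\dots,t_{n,N_n}$ successively, so that $t_{n,i}$ satisfies \eqref{eq:steer} for $\kappa_{n,i}$ and the sets $A_nt_{n,i}$ are disjoint. Then $F_n=\bigcup_iA_nt_{n,i}$ defines a F\o lner sequence, and for each $q\in Q\subseteq Y$,
\[
 \lim_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}\delta_{gq}=\lim_{n\to\infty}\frac1{N_n}\sum_i\delta_{\kappa_{n,i}(q)}=\nu_q .
\]
For $x\in X$, the first coordinate of $gx$ tends to $\infty$ as $g\to\infty$. Since $|F_n|\to\infty$, each $x\in X\setminus K$ is generic for $\nu_{\Phi(x)}$.

For (c), a constant family $(\nu_q)$ gives (A1). Next, fix a probability measure $\sigma$ on $K$ which is not a Dirac measure, and put
\[
 \nu_q=(1-\eps_q)\delta_{p(q)}+\eps_q\sigma ,
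\]
where $\eps_q\in[0,1]$ tends to $0$ as $q\to\infty$. Then $x\mapsto\mu_x$ is continuous, and $\nu_q$ is ergodic if and only if $\eps_q=0$. Letting all, exactly one, or none of the $\eps_q$ be positive gives (A2), (A3) and (A4), respectively.
\end{proof}

\subsection{Non-unimodular quotients}
Here we first produce an affine action, and then zoom in at the points of a fine grid. The second step resembles the use of repelling homeomorphisms in \cite[Example~3.8]{FGH}.

\begin{lem}\label{lem:affine}
Suppose $G$ is compact-by-Lie, has a non-unimodular quotient and has no discrete ICC quotient. Then for some $k\ge1$, there is a continuous homomorphism $G\to\operatorname{Aff}(\R^k)$ whose image contains all translations and a linear map of spectral radius less than $1$.
\end{lem}
\begin{proof}
Factoring out a compact normal subgroup does not affect unimodularity. So $G$ has a non-unimodular Lie quotient $H$, which we choose of minimal dimension. This dimension is positive. By Lemma~\ref{lem:normal} and minimality, $H$ has a non-trivial closed normal vector subgroup $V$ on which it acts through an irreducible representation $\rho$. Again by minimality, $H/V$ satisfies (iii). In particular, $|\det\rho|\not\equiv1$. By Lemma~\ref{lem:conformal}(b), with $\rho'$ trivial, some $\rho(\gamma)$ has spectral radius less than $1$. By Corollary~\ref{cor:split} in the appendix, $H\cong V\rtimes H/V$. The affine action of this semidirect product on $V$ is as required.
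\end{proof}

\begin{prop}\label{prop:affine}
Under the hypotheses of Lemma~\ref{lem:affine}, \textup{(ii)} fails.
\end{prop}
\begin{proof}
Let $G$ act on $\R^k$ as in the lemma, and let $\gamma\in G$ act as a linear map of spectral radius less than $1$. The closed subsets of $\R^k$ form a compact metrizable $G$-space in the Fell topology. Let $X$ be the orbit closure of the closed unit ball. It consists of convex sets and contains the fixed points $\emptyset$ and $\R^k$.

Since $\gamma-I$ is invertible on $\R^k$, for each $b\in\R^k$ there is a \emph{commutator} $u_b\in G$ which acts as the translation by $-b$. The modular function of $G$ is $1$ at $u_b$. Let $(A_n)$ be a F\o lner sequence and $\Lambda_n=\frac1n\Z^k\cap[0,1)^k$. Put $t_{n,b}=\gamma^{-N_n}u_b$ for $b\in\Lambda_n$, where $N_n$ is so large that the following two conditions hold.
\begin{itemize}
\item The sets $A_nt_{n,b}$ are pairwise disjoint. This is possible because $t_{n,b}t_{n,b'}^{-1}$ acts as the translation by $\gamma^{-N_n}(b'-b)$, while $A_n^{-1}A_n$ is compact.
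\item If $C\in X$ contains, respectively misses, the ball of radius $1/n$ around $b$, then $A_nt_{n,b}C$ lies within distance $1/n$ of $\R^k$, respectively of $\emptyset$. This is possible because $t_{n,b}C$ then contains, respectively misses, an arbitrarily large ball around $0$.
\end{itemize}
The sets $F_n=\bigcup_{b\in\Lambda_n}A_nt_{n,b}$ form a F\o lner sequence $\Fol$, and all pieces of $F_n$ have the same Haar measure. The boundary of a convex set is a closed null set, so the proportion of points of $\Lambda_n$ within distance $1/n$ of it tends to $0$. It follows that
\[
 D_\Fol(C,C')=d(\emptyset,\R^k)\cdot\vol\big((C\triangle C')\cap[0,1]^k\big).
\]
If $C_j\to C$ in $X$, then $\one_{C_j}\to\one_C$ pointwise off $\partial C$, by convexity. Hence $D_\Fol$ is continuous. But $X$ is transitive and has two fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:rigid} gives (iii)$\Rightarrow$(iv)$\Rightarrow$(i)$\Rightarrow$(ii). Propositions~\ref{prop:icc} and~\ref{prop:affine} give (ii)$\Rightarrow$(iii).
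\end{proof}

\subsection{Two examples}

\begin{example}
The group $\mathrm{Sol}=\R^2\rtimes\R$, where $z\in\R$ acts by $\operatorname{diag}(e^z,e^{-z})$, has the $ax+b$ group as a quotient and is not rigid. Adjoining the involution $(x,y,z)\mapsto(y,x,-z)$ gives a group with two components and finite abelianisation. That group satisfies (iii) and is rigid, although it has exponential growth.
\end{example}

\begin{example}\label{ex:tdlc}
We transplant the action in \cite[Section~4]{FGH} to a $3$-adic setting. Let $\Lambda=\Q_3\rtimes\Z_3^\times$ act affinely on the countable set $\Omega=\Q_3/\Z_3$, and let $G=\Lambda\ltimes\bigoplus_\Omega\Z/2\Z$, with the direct sum discrete. Write its elements as $\lambda f_\bb$ with $\lambda\in\Lambda$ and $\bb\subseteq\Omega$ finite. Put $\Omega_n=3^{-n}\Z_3/\Z_3$ and $\Lambda_n=3^{-n}\Z_3\rtimes\Z_3^\times$.

The group $G$ is the union of the compact open subgroups $G_n=\{\lambda f_\bb:\lambda\in\Lambda_n,\ \bb\subseteq\Omega_n\}$. So it is amenable and all its quotients are unimodular. An open normal subgroup contains an open subgroup of $\Z_3^\times$. Taking commutators, it contains $\Q_3$, and then all $f_\bb$ with $|\bb|$ even. It therefore has finite index. Thus $G$ satisfies (iii).

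On the other hand, $G$ acts with a dense orbit on $(\Omega\cup\{\infty\})\times\Z/2\Z$ by $\lambda f_\bb(\omega,i)=(\lambda\omega,i+\one_\bb(\omega))$. Let
\[
 F_n=\{\lambda f_\bb:\lambda\in\Lambda_{2n},\ \bb\subseteq\Omega_{2n}\setminus\Omega_n\}.
\]
For $k\le n$, every $\lambda f_\bb\in G_kF_n\setminus F_n$ has $\lambda\in\Lambda_n$, $\bb\subseteq\Omega_{2n}$ and $\bb\cap\Omega_n\subseteq\lambda^{-1}\Omega_k$. Hence $\theta(G_kF_n\setminus F_n)\le2^{3^k}3^{-n}\theta(F_n)$, and $(F_n)$ is F\o lner. Along it, $(\omega,i)$ is generic for $\delta_{(\infty,i)}$. So $G$ is not rigid.
\end{example}

\section{Connectedness of the set of ergodic measures}\label{sec:connected}

This section proves Theorem~\ref{thm:connected}. Let
\[
 A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\text{so that }JAJ^{-1}=A^{-1}.
\]
Let $G=\Z^2\rtimes\langle A,J\rangle$ be the group of affine maps $g\colon v\mapsto M(g)v+b(g)$ with $b(g)\in\Z^2$ and $M(g)=A^{z(g)}J^j$. With $\sigma(g)=(-1)^j$, we have
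\[
 b(gh)=b(g)+M(g)b(h),\qquad z(gh)=z(g)+\sigma(g)z(h).
\]
Further, $\|M(g)^{\pm1}\|=\beta^{|z(g)|}$ in the Euclidean operator norm, where $\beta>1$ is the larger eigenvalue of $A$. The group $G$ is polycyclic. It is ICC: a non-trivial translation has infinitely many conjugates under the powers of $A$, and an element with $M(g)\ne I$ has infinitely many conjugates under translations.

By a \emph{wedge} we mean a set
\[
 O=\{g\in G:\langle b(g),\xi\rangle>0,\ \eta z(g)>0\},
\]
where $\xi\in\R^2$ is a unit vector and $\eta=\pm1$.

\begin{lem}\label{lem:wedge}
Let $m$ be a right invariant mean on $G$, and put $P\psi(g)=m_t[\psi(gt)]$. Then $P^3\one_O\ge1/16$ for every wedge $O$.
\end{lem}
\begin{proof}
Let $R\psi(g)=\frac14\sum_{j=0}^3\psi(gJ^j)$, so that $PR=P$. Let $H=\{g:\langle b(g),\xi\rangle>0\}$. Cosets of subgroups of infinite index have mean zero. So for every $L$, both $|b(t)|$ and $|z(t)|$ exceed $L$ outside a set of mean zero. For $g,t\in G$,
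\begin{align*}
 \langle b(gJ^jt),\xi\rangle&=\langle b(g),\xi\rangle+\langle J^jb(t),M(g)^{\top}\xi\rangle,\\
 z(gJ^jt)&=z(g)+\sigma(g)(-1)^jz(t).
\end{align*}
Fix $g$. If $|b(t)|$ is large, then $gJ^jt\in H$ for at least one $j$. Hence $RP\one_H\ge1/4$. If $|z(t)|$ is large, then $\eta z(gJ^jt)>0$ for two values of $j$ which differ by $2$. As $J^2=-I$, one of them also satisfies $\langle b(gJ^jt),\xi\rangle\ge\langle b(g),\xi\rangle$. Hence $RP\one_O\ge\frac14\one_H$. Altogether, $P^3\one_O=P(RP)(RP)\one_O\ge1/16$.
\end{proof}

The next lemma prepares a version of the familiar argument which produces asymptotic pairs along half-spaces; compare \cite{BL,DMP}. Put
\[
 \ell(g)=\max\{\beta^{4|z(g)|},|b(g)|\},
\]
and note that $\ell$ has finite sublevel sets.

\begin{lem}\label{lem:horoball}
If $\ell(g_n)\to\infty$, then after passing to a subsequence there is a wedge $O$ such that each $g\in O$ satisfies $\ell(g_ng)<\ell(g_n)$ for all large $n$.
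\end{lem}
\begin{proof}
Write $\ell_n,b_n,M_n$ for the values of $\ell,b,M$ at $g_n$. We may assume that there is $\eta=\pm1$ with $\eta\sigma(g_n)z(g_n)\le0$ for all $n$. If $\eta z(g)>0$, then
\[
 |z(g_ng)|\le\max\{|z(g_n)|-1,|z(g)|\},
\]
so $\beta^{4|z(g_ng)|}<\ell_n$ for large $n$.

It remains to treat $b(g_ng)=b_n+M_nb(g)$, where $\|M_n^{\pm1}\|\le\ell_n^{1/4}$. If $|b_n|\le\ell_n/2$ along a subsequence, then $|b(g_ng)|<\ell_n$ eventually along it, and any $\xi$ will do. Otherwise we may assume that $|M_n^\top b_n|\ge\ell_n^{3/4}/2$ and that $\xi_n=-M_n^\top b_n/|M_n^\top b_n|$ converges to some $\xi$. If $\langle b(g),\xi\rangle>0$, then for large $n$,
\[
 |b(g_ng)|^2\le|b_n|^2-\ell_n^{3/4}\langle b(g),\xi_n\rangle+\ell_n^{1/2}|b(g)|^2<\ell_n^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $(X,G)$ be transitive with continuous averages along $(F_n)$. Suppose that the set of ergodic measures is disconnected. By Theorem~\ref{thm:facts}(c), it is a disjoint union of non-empty compact sets $\mc E_0$ and $\mc E_1$. The sets $Z_i=\{x:\mu_x\in\mc E_i\}$ are closed and disjoint. Again by Theorem~\ref{thm:facts}(c), $Z_i$ contains the support of each measure in $\mc E_i$.

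Choose a continuous $\varphi\colon X\to[0,1]$ with $\varphi=i$ on $Z_i$, and put $f=S\varphi$. Then $Sf=f$, $0\le f\le1$, and $f=i$ on $Z_i$. Since $Z_0\cup Z_1$ has full measure for every invariant measure, $S(f(1-f))=0$.

Define $f_x(g)=f(g^{-1}x)$. For a free ultrafilter $\mc U$, consider the right invariant mean $m(\psi)=\lim_{n\to\mc U}|F_n|^{-1}\sum_{t\in F_n}\psi(t^{-1})$, and let $P$ be as in Lemma~\ref{lem:wedge}. Then
\begin{equation}\label{eq:two}
 Pf_x=f_x\qquad\text{and}\qquad P\big(f_x(1-f_x)\big)=0\qquad(x\in X).
\end{equation}

\emph{Step 1: if $|f_x-f_y|\le1/2$ on a wedge $O$, then $f_x=f_y$.}
Let $u=f_x-f_y$. By Lemma~\ref{lem:wedge},
\[
 |u|\le P^3|u|\le1-\tfrac12P^3\one_O\le31/32 .
\]
Fix $g\in G$ and $0<\eps<1/64$. By \eqref{eq:two}, for $t$ outside a set of mean zero, $f_x(gt)$ and $f_y(gt)$ both lie within $\eps$ of $\{0,1\}$. By the bound on $|u|$, they lie near the same endpoint. Hence $|u(g)|=|Pu(g)|\le\eps$, and so $u=0$.

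\emph{Step 2: the set $\{f_x:x\in X\}$ is finite.}
Otherwise, compactness gives $x_n,y_n\in X$ with $d(x_n,y_n)\to0$ and $f_{x_n}\ne f_{y_n}$. By Step~1, there are elements $g$ with $|f_{x_n}(g)-f_{y_n}(g)|>1/2$. Let $g_n$ be one for which $\ell$ is minimal. Then $\ell(g_n)\to\infty$, since $x\mapsto f_x(g)$ is uniformly continuous for each $g$. Pass to a subsequence as in Lemma~\ref{lem:horoball} along which $g_n^{-1}x_n\to x$ and $g_n^{-1}y_n\to y$. Then
\[
 f_x(g)-f_y(g)=\lim_{n\to\infty}\big(f_{x_n}(g_ng)-f_{y_n}(g_ng)\big).
\]
So $|f_x(e)-f_y(e)|\ge1/2$, while $|f_x-f_y|\le1/2$ on a wedge by the minimality of $\ell(g_n)$. This contradicts Step~1.

Finally, $x\mapsto f_x$ is a continuous equivariant map into the shift $[0,1]^G$. Its image is finite and has a dense orbit, so it is a single orbit. But the image contains the constant functions $0$ and $1$, which come from the supports of measures in $\mc E_0$ and $\mc E_1$. This is a contradiction.
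\end{proof}

\appendix
\section{A splitting result}

This appendix supplies the splitting used in Lemma~\ref{lem:affine}. For a $\sigma$-compact Lie group $Q$ and a representation $M$, let $H^n(Q,M)$ denote continuous cohomology. We use the following standard facts; see \cite{HM} and \cite[Chapter~IX]{BW}.
\begin{itemize}
\item[(H1)] If $N\le Q$ is closed and normal and all $H^q(N,M)$ are finite-dimensional, there is a spectral sequence $H^p(Q/N,H^q(N,M))\Rightarrow H^{p+q}(Q,M)$.
\item[(H2)] If $N$ is compact, then $H^q(N,M)=0$ for $q>0$.
\item[(H3)] If $N$ is a vector group, then $H^q(N,M)$ is naturally isomorphic to Lie algebra cohomology (van Est). In particular, it is a subquotient of the $Q$-module $\Hom(\bigwedge^qN,M)$.
\end{itemize}
Call $M$ \emph{contracted} if some element of $Q$ acts on it with all eigenvalues of modulus less than $1$. Subquotients of contracted modules are contracted. By the long exact sequence, it therefore suffices to consider irreducible modules when proving that all contracted modules have zero cohomology.

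\begin{prop}\label{prop:vanish}
Let $Q$ be a $\sigma$-compact amenable Lie group satisfying \textup{(iii)}, and let $M$ be contracted. Then $H^n(Q,M)=0$ for all $n\ge0$.
\end{prop}
\begin{proof}
First let $Q$ be finitely generated and nilpotent. We use induction on the nilpotency class; for the trivial group, $M=0$. Let $M$ be irreducible and let $Z$ be the centre of $Q$. If some $z\in Z$ acts non-trivially, then $z-1$ is an automorphism of $M$ which induces zero on cohomology, and we are done. Otherwise, each $H^q(Z,M)$ is a finite sum of copies of $M$, and (H1) applies.

Next, let $Q$ be discrete, hence countable and FC-hypercentral. Write $Q$ as an increasing union of finitely generated subgroups $Q_j$, each containing a contracting element. By \cite{McL}, $Q_j$ has a nilpotent subgroup of finite index, over which $M$ is still contracted. Restriction to a subgroup of finite index is injective on cohomology with real coefficients, so $H^*(Q_j,M)=0$. The Milnor sequence
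\[
 0\to\varprojlim{}^1H^{n-1}(Q_j,M)\to H^n(Q,M)\to\varprojlim H^n(Q_j,M)\to0
\]
gives the claim.

In general, we use induction on $\dim Q$. Let $\dim Q>0$, let $M$ be irreducible, and let $N$ be a normal subgroup as in Lemma~\ref{lem:normal}. By (H1), it suffices to show that each $H^q(N,M)$ is a finite-dimensional contracted $Q/N$-module. For compact $N$, this follows from (H2). If $N$ is a vector group, then $Q$ acts on it with $|\det|\equiv1$, because $Q$ and $Q/N$ are unimodular. Lemma~\ref{lem:conformal}(b) gives an element whose eigenvalues have modulus less than $1$ on $M$ and modulus $1$ on $N$. It contracts $\Hom(\bigwedge^qN,M)$, and (H3) finishes the proof.
\end{proof}

\begin{cor}\label{cor:split}
Let $H$ be a $\sigma$-compact amenable Lie group with a closed normal vector subgroup $V$. If $H/V$ satisfies \textup{(iii)} and $V$ is contracted, then $H\cong V\rtimes H/V$.
\end{cor}
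\begin{proof}
The principal bundle $H\to H/V$ has contractible fibres and hence a continuous section. The associated continuous $2$-cocycle is a coboundary by Proposition~\ref{prop:vanish}. So the section can be corrected to a continuous homomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} R.~Azencott, \emph{Espaces de Poisson des groupes localement compacts}, Lecture Notes in Math.\ 148, Springer, 1970.

\bibitem{BF} T.~B\'enard and J.~Frisch, \emph{Classification of Choquet-Deny Lie groups}, arXiv:2609.11731.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer.\ Math.\ Soc., 2000.

\bibitem{BL} M.~Boyle and D.~Lind, \emph{Expansive subdynamics}, Trans.\ Amer.\ Math.\ Soc.\ 349 (1997).

\bibitem{BI} R.~Brice\~no and G.~Iommi, \emph{Continuous pointwise ergodicity for semigroup actions on locally compact spaces}, arXiv:2608.14175.

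\bibitem{CKLP} F.~Cai, D.~Kwietniak, J.~Li and H.~Pourmand, \emph{On the properties of the mean orbital pseudo-metric}, J.\ Differential Equations 318 (2022).

\bibitem{DMP} S.~Donoso, A.~Maass and S.~Petite, \emph{A geometric framework for asymptoticity and expansivity in topological dynamics}, Trans.\ Amer.\ Math.\ Soc.\ 377 (2024).

\bibitem{DL} Y.~N.~Dowker and G.~Lederer, \emph{On ergodic measures}, Proc.\ Amer.\ Math.\ Soc.\ 15 (1964).

\bibitem{DW} T.~Downarowicz and B.~Weiss, \emph{When all points are generic for ergodic measures}, Bull.\ Pol.\ Acad.\ Sci.\ Math.\ 68 (2020).

\bibitem{FHTV} J.~Frisch, Y.~Hartman, O.~Tamuz and P.~Vahidi Ferdowsi, \emph{Choquet-Deny groups and the infinite conjugacy class property}, Ann.\ of Math.\ 190 (2019), 307--320.

\bibitem{FGH} G.~Fuhrmann, M.~Gr\"oger and T.~Hauser, \emph{On the continuity of F\o lner averages}, arXiv:2303.17191.

\bibitem{FGL} G.~Fuhrmann, M.~Gr\"oger and D.~Lenz, \emph{The structure of mean equicontinuous group actions}, Israel J.\ Math.\ 247 (2022), 75--123.

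\bibitem{Gu} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull.\ Soc.\ Math.\ France 101 (1973).

\bibitem{HL} T.~Hauser and C.~Liu, \emph{The maximal mean equicontinuous factor via regional mean sensitivity}, arXiv:2601.11814.

\bibitem{HM} G.~Hochschild and G.~D.~Mostow, \emph{Cohomology of Lie groups}, Illinois J.\ Math.\ 6 (1962).

\bibitem{Ja} W.~Jaworski, \emph{Countable amenable identity excluding groups}, Canad.\ Math.\ Bull.\ 47 (2004), 215--228.

\bibitem{KW} Y.~Katznelson and B.~Weiss, \emph{When all points are recurrent/generic}, in: Ergodic theory and dynamical systems I, Birkh\"auser, 1981.

\bibitem{LYY} J.~Li, X.~Ye and T.~Yu, \emph{Mean equicontinuity, complexity and applications}, Discrete Contin.\ Dyn.\ Syst.\ 41 (2021).

\bibitem{McL} D.~H.~McLain, \emph{Remarks on the upper central series of a group}, Proc.\ Glasgow Math.\ Assoc.\ 3 (1956).

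\bibitem{Ne} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J.\ London Math.\ Soc.\ 29 (1954).

\bibitem{Pa} A.~L.~T.~Paterson, \emph{Amenable groups for which every topological left invariant mean is invariant}, Pacific J.\ Math.\ 84 (1979).

\bibitem{Roe} J.~Roe, \emph{Lectures on coarse geometry}, Amer.\ Math.\ Soc., 2003.

\bibitem{XZ} L.~Xu and L.~Zheng, \emph{Weak mean equicontinuity for a countable discrete amenable group action}, arXiv:2101.05935.

\bibitem{Zi} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
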